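# On Factors and Graphs of Small Bandwidth in Coloring Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a coloring model, the vertices of a random graph draw colors independently, and the colors of two vertices decide whether they are adjacent. How large must all edge probabilities be to force a given spanning subgraph to appear with non-zero probability? Equivalently, which densities between the parts of an $n$-partite graph force this subgraph as a transversal?

Badakhshian, Falgas-Ravry, and Sharifzadeh asked this for Hamilton cycles, clique factors and cycle factors. McGuigan recently found the limiting threshold for Hamilton cycles, and for $F$-factors for three families of graphs $F$. We determine the limiting threshold for $F$-factors for *every* graph $F$. This includes $C_5$, the last open case of the problem on cycle factors. We also prove a bandwidth theorem: edge probability $1-1/k+o(1)$ forces every $k$-colorable spanning graph of bounded degree and sublinear bandwidth. The constant is best possible for every $k$, since it is the limiting threshold for the $(k-1)$-st power of a Hamilton cycle.

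## 1 Introduction

Spanning subgraphs of dense graphs are well understood under minimum degree conditions. Kühn and Osthus [13] found the degree that forces an $F$-factor, that is, a cover of the vertices by disjoint copies of $F$. Komlós, Sárközy, and Szemerédi [11] did the same for powers of Hamilton cycles, and the bandwidth theorem of Böttcher, Schacht, and Taraz [5] treats a much wider class of graphs.

Now suppose that we only know that every edge of a random graph is likely to be present. If the edges are independent, every spanning subgraph has non-zero probability. This fails as soon as edges with a common endpoint may depend on each other. We study the following form of dependence, in the terminology of Lengler, Martinsson, Petrova, Schnider, Steiner, Weber, and Welzl [14].

**Definition 1 (Coloring model).** Every vertex $v\in[n]$ independently draws a color from its own probability space $(\Omega_v,\mu_v)$. The spaces are disjoint, and a symmetric relation $\sim$ is given between colors of different vertices. Two vertices are adjacent if their colors are related.

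As shown in [14], we may assume that there are finitely many colors. We also assume that each has positive probability. A subgraph then appears with non-zero probability exactly if some choice of colors produces it. For an $n$-vertex graph $H$, let $\rho(H)$ be the infimum of all $p$ such that every coloring model on $n$ vertices with all edge probabilities at least $p$ contains a copy of $H$ with non-zero probability. Our question is:

> What is the limit of $\rho(H)$ when $H$ is a large $F$-factor, or a large graph of small bandwidth?

The degree theorems do not apply directly, because a typical outcome may have linearly many isolated vertices. Table 1 summarizes the answers.

| Spanning subgraph | Limiting threshold | Reference |
|---|---|---|
| $K_t$-factor, $t\ge3$ | $1-\frac12(t-\sqrt{t^2-4})$ | [16] |
| $F$-factor, $F$ connected, bipartite, not a star | $\frac12(3-\sqrt5)$ | [16] |
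| $C_t$-factor, $t\ge7$ odd | $1/2$ | [16] |
| Hamilton cycle | $1/2$ | [16] |
| $C_5$-factor | $1/2$ | Theorem 3 |
| $F$-factor, any $F$ | $c(F)$ | Theorem 3 |
| $k$-colorable, bounded degree, bandwidth $o(n)$ | at most $1-1/k$ | Theorem 4 |
| $(k-1)$-st power of a Hamilton cycle | $1-1/k$ | Corollary 5 |

*Table 1: Known and new thresholds.*

### 1.1 Related Work

A coloring model is a weighted $n$-partite graph whose parts are the sets $\Omega_v$, and an outcome is a transversal. Thus our question belongs to the density Turán problem for multipartite graphs, studied by Bondy, Shen, Thomassé, and Thomassen [3], Nagy [18], and Csikvári and Nagy [6]. A *fixed* graph $F$ is forced by densities above $1-1/(\chi(F)-1)$ when there are many parts; see [3, 19, 20].

Badakhshian, Falgas-Ravry, and Sharifzadeh [2] turned to spanning structures, and write $\pi_n(H)$ for $\rho(H)$. They conjectured the limiting thresholds for connectivity and for Hamilton cycles, and asked for those of clique factors and cycle factors. Lengler et al. [14] proved that the threshold for connectivity tends to $(3-\sqrt5)/2$.

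The closest earlier work is by McGuigan [16], who proved the first four rows of Table 1 by absorption. Her results answer the problem on cycle factors [2, Problem 5.20] for all lengths except $5$, and she suggests determining the threshold for other graphs $F$. To our knowledge, no sharp threshold was known for higher powers of Hamilton cycles.

### 1.2 Detailed Results

The threshold for factors is governed by two families of small graphs.

**Definition 2 (Templates).** Let $F$ have chromatic number $k\ge2$. Let $a\in\{k-2,k-1\}$ and $b$ be positive integers. The *template* $T_{a,b}$ consists of an *inner* clique $s_1,\dots,s_a$, a disjoint *outer* clique on $b$ vertices, and all edges between the outer clique and $s_1,\dots,s_{k-2}$. We call $F$ *$(a,b)$-attachable* if for some $u\in V(F)$ there is a homomorphism $F-u\to T_{a,b}$ that maps all neighbors of $u$ into the inner clique.

For $0\le z\le 1/(k-1)$ let
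$$g_{k-2,b}(z)=\frac{(1-z)^2}{k-2}+\frac{z^2}{b},\qquad g_{k-1,b}(z)=\frac1{k-1}-\Big(1-\frac1b\Big)z^2 .$$
Both functions are non-increasing, positive at $0$, and at most $1/(k-1)$ at the right endpoint. Hence $g_{a,b}$ has a unique fixed point $z_{a,b}$. Define
$$c(F)=\sup\Big(\Big\{1-\frac1{k-1}\Big\}\cup\big\{1-z_{a,b}: F\text{ is not }(a,b)\text{-attachable}\big\}\Big).$$

**Theorem 3.** *Let $F$ be a graph with at least one edge, and let $rF$ consist of $r$ disjoint copies of $F$. Then $\lim_{r\to\infty}\rho(rF)=c(F)$.*

Attachability is monotone in $b$. If it holds for some $b$, it holds for $b=k$, since the preimage of the outer clique is $k$-colorable. So $c(F)$ can be computed by a finite check, and it is one of at most $2k-1$ numbers. For $k=3$ these are
$$\tfrac12,\qquad \tfrac1{\sqrt3},\qquad 2-\sqrt2,\qquad \tfrac12(\sqrt5-1),\qquad \tfrac12(3-\sqrt3).$$
Here are three examples.

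* An odd cycle of length at least $5$ is $(a,b)$-attachable whenever $b\ge2$. Map the ends of the path $F-u$ to $s_1$, and its other vertices alternately to two outer vertices. Hence $c(F)=1/2$, and this includes $F=C_5$.
* The clique $K_k$, $k\ge3$, is always $(k-1,b)$-attachable and never $(k-2,b)$-attachable. This recovers McGuigan's constant.
* The octahedron $K_{2,2,2}$ is never $(2,b)$-attachable, because the vertex opposite to $u$ would need to map to a common neighbor of $s_1$ and $s_2$. Hence $c(K_{2,2,2})=(3-\sqrt3)/2$, which exceeds $c(K_3)$.

Our second result is the bandwidth theorem. To avoid confusion with the colors of the model, we call proper vertex colorings of $H$ *labelings*.

**Theorem 4.** *For all $k\ge2$, $\Delta$ and $\gamma>0$ there are $\beta>0$ and $n_0$ with the following property. Let $H$ be a graph on $\{1,\dots,n\}$, where $n\ge n_0$, with maximum degree at most $\Delta$ and $|x-y|\le\beta n$ for every edge $xy$. Suppose that $H$ has a labeling $h$ with labels $0,1,\dots,k$ in which $0$ is used only on vertices $x\le\beta n$. Then $\rho(H)\le 1-1/k+\gamma$.*

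Planar graphs of bounded degree have sublinear bandwidth [4]. So edge probability $1/2+o(1)$ forces every spanning tree of bounded degree, and $3/4+o(1)$ forces every such planar graph. The label $0$ lets us avoid divisibility conditions in the next statement.

**Corollary 5.** *For every $k\ge2$, the $(k-1)$-st power of the $n$-cycle satisfies $\lim_{n\to\infty}\rho(C_n^{k-1})=1-1/k$.*

### 1.3 Open Questions

Our results are asymptotic. In particular, they do not decide McGuigan's question whether $\rho(rK_t)$ equals its limit for large $r$.

Theorem 4 is sharp for each $k$, but need not be sharp for each $H$. For Hamilton paths, also raised in [16], it only gives the known upper bound $1/2$. Finally, our proofs rely on changing colors, so they do not cover the weaker independence conditions of [14].

### 1.4 Proof Techniques

We build on the idea behind the upper bound for connectivity in [14]. Fix a random coloring. By concentration, *every* vertex still has a color whose neighborhood in this fixed coloring has nearly the expected size. Troublesome vertices can therefore be recolored and attached to the rest.

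For connectivity, one edge suffices to attach a vertex. For factors, the neighborhood must support the rest of a copy of $F$. We solve the resulting extremal problem by symmetrization in the style of Zykov [21] and Motzkin and Straus [17]. Ramsey's theorem then provides an absorber.

For Theorem 4, the neighborhood must contain a clique that is connected to the rest of the embedding through overlapping cliques. Under a minimum degree condition all cliques are connected in this way, but under a density condition they are not. The main new step is Proposition 13, which selects one connected class of cliques consistently for all dense weightings in a convex set. Its proof is a confluence argument in the spirit of Newman's lemma. The embedding itself follows the general plan of [5].

The lower bounds use one or two exceptional vertices, like the constructions in [2, 14].

### 1.5 Paper Overview

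Section 2 collects notation and tools. Section 3 proves Theorem 3. Section 4 proves Proposition 13, and Section 5 uses it to prove Theorem 4 and Corollary 5.

## 2 Preliminaries

Let $G$ be a graph and $w\in\mathbb R^{V(G)}$. Write $w(S)=\sum_{v\in S}w_v$ and $|w|=w(V(G))$, and let $e_v$ be the unit vector at $v$. The *non-degree* $\nu_w(v)$ is the total weight of the vertices not adjacent to $v$, including $v$ itself. Define the symmetric bilinear form
$$D(w,w')=\sum_v w_v\,\nu_{w'}(v),\qquad D(w)=D(w,w).$$
A *weighting* is a probability vector $x$ on $V(G)$. Then $D(x)$ is the probability that two independent $x$-random vertices are not adjacent. We use two simple facts throughout.

* Moving weight from $u$ to $v$ changes $D(x)$ at the initial rate $2(\nu_x(v)-\nu_x(u))$.
* Vertices whose non-degrees sum to less than $x(S)$ have a common neighbor in $S\cap\operatorname{supp}x$.

**Lemma 6 (Bounded differences [15]).** *Let $Z$ be a function of $q$ independent random variables, each of which can change $Z$ by at most $c$. Then $\Pr[Z\le \mathbb E Z-\lambda]\le\exp(-\lambda^2/(2qc^2))$ for $\lambda\ge0$.*

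**Lemma 7 (Erdős [7]).** *Fix $q,t$ and $\delta>0$, and let $X$ be a sufficiently large set. Every family of at least $\delta|X|^q$ ordered $q$-tuples of distinct elements of $X$ contains a product $U_1\times\dots\times U_q$ of disjoint $t$-sets.*

A pair of disjoint sets $(X,Y)$ is *$\varepsilon$-regular* for a relation if all $X'\subseteq X$, $Y'\subseteq Y$ with $|X'|\ge\varepsilon|X|$ and $|Y'|\ge\varepsilon|Y|$ have density within $\varepsilon$ of the density of $(X,Y)$. If that density is at least $d$ and $|Y'|\ge\varepsilon|Y|$, then all but $\varepsilon|X|$ elements of $X$ have at least $(d-\varepsilon)|Y'|$ neighbors in $Y'$. We use Szemerédi's lemma in its standard multicolored, directed form; see [12, 1].

**Lemma 8 (Regularity lemma).** *For all $\varepsilon>0$ and $q$ there is $M_0$ such that, for any $q$ binary relations on $[n]$ with $n\ge M_0$, there is a partition $V_0,V_1,\dots,V_M$ of $[n]$ with the following properties. We have $1/\varepsilon\le M\le M_0$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_M|$. All but $\varepsilon M^2$ ordered pairs $(V_i,V_j)$ with distinct $i,j\ge1$ are $\varepsilon$-regular for all the relations.*

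A pair $(X,Y)$ in a graph is *$(\varepsilon,\delta)$-super-regular* if all subsets $X',Y'$ as above have density greater than $\delta$, and every vertex is adjacent to more than a $\delta$-fraction of the other side.

**Lemma 9 (Blow-up lemma with image restrictions [10]).** *For all $r,\Delta$ and $\delta,c>0$ there are $\varepsilon,\alpha>0$ such that the following holds for large $N$. Let $U_1,\dots,U_r$ be disjoint sets of sizes between $N/2$ and $N$ that form pairwise $(\varepsilon,\delta)$-super-regular pairs. Let $H'$ be an $r$-partite graph of maximum degree at most $\Delta$ with parts $W_i$ of sizes $|U_i|$. Suppose that at most $\alpha N$ vertices $x$ are each given a set $C_x$ of size at least $cN$, where $C_x\subseteq U_i$ if $x\in W_i$. Then $H'$ has an embedding that maps each $W_i$ onto $U_i$ and each such $x$ into $C_x$.*

## 3 Factors

In this section $F$ has $t$ vertices and chromatic number $k\ge2$.

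### 3.1 Lower Bound

**Lemma 10.** *For every $r$ we have $\rho(rF)\ge c(F)$.*

*Proof.* Let every vertex pick one of $k-1$ colors uniformly, and join vertices of different colors. The edge probability is $1-1/(k-1)$, and $F$ never appears.

Next suppose that $F$ is not $(a,b)$-attachable, and let $z=z_{a,b}$. All vertices except one vertex $o$ draw a vertex of $T_{a,b}$ as their color, and adjacency is inherited from $T_{a,b}$. Each outer color has probability $z/b$. If $a=k-2$, the inner colors share the remaining probability equally. If $a=k-1$, then $s_{k-1}$ has probability $1/(k-1)-z$ and every other inner color has probability $1/(k-1)$. In both cases two vertices are non-adjacent with probability $g_{a,b}(z)=z$.

Join $o$ to all vertices with an inner color. Every edge now has probability $1-z$. A copy of $F$ through $o$ would show that $F$ is $(a,b)$-attachable, so there is never an $F$-factor. ∎

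### 3.2 Upper Bound

We first show that the templates are the only obstructions to covering one vertex.

**Lemma 11.** *Let $p>c(F)$. Let $x$ be a weighting of a graph $G$ and let $S\subseteq V(G)$, with $D(x)\le1-p$ and $x(S)\ge p$. Then for some $u\in V(F)$ there is a homomorphism $F-u\to G$ that maps all neighbors of $u$ into $S$.*

*Proof.* If some $k$-clique has at least $k-1$ vertices in $S$, a labeling of $F$ with $k$ labels gives the homomorphism. So assume that there is no such clique.

Among weightings $y$ with $y(S)=x(S)$, choose one that minimizes $D(y)$, and subject to this has minimal support. Delete all vertices outside the support. Let $Z=V(G)\setminus S$, $z=y(Z)$, $a=|S|\ge1$ and $b=|Z|$. Then
$$z\le 1-p<\frac1{k-1},\qquad D(y)\le1-p<\frac1{k-1}.\tag{1}$$
By minimality, the non-degree takes one value $\nu_S$ on $S$ and one value $\nu_Z$ on $Z$. So for any $w\ne0$ with $w(S)=w(Z)=0$ we have $D(y+\lambda w)=D(y)+\lambda^2D(w)$. It follows that $D(w)>0$, as otherwise we could increase $\lambda$ until a coordinate vanishes.

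Non-adjacent vertices $v,v'$ give $D(e_v-e_{v'})=0$. Hence $S$ and $Z$ are cliques, and $a\le k-1$. Also $b\ge1$, since otherwise $D(y)\ge1/a$, contrary to (1).

For $j\in Z$, let $B_j$ be its set of non-neighbors in $S$. If $s\in B_j\setminus B_{j'}$ and $s'\in B_{j'}\setminus B_j$, then $D(e_s-e_{s'}-e_j+e_{j'})=0$. Hence the sets $B_j$ are nested. Let $B=B_{j_0}$ be the smallest.

We claim that $\nu_S>z$. If $s\in B$, then $\nu_S=y_s+z$. If $B$ is empty, then $S\cup\{j_0\}$ is a clique, so $a\le k-2$ and $\nu_S\ge(1-z)/(k-2)>z$.

Suppose that $s\in B_j\setminus B$ for some $j$. Comparing the non-degrees of $j$ and $j_0$ gives $y_{j_0}>y_s$. As $s$ is adjacent to $j_0$, we get $\nu_S\le y_s+z-y_{j_0}<z$, a contradiction. So $B_j=B$ for all $j$. With $q=|B|$, the Cauchy–Schwarz inequality gives
$$D(y)=\sum_{s\in S\setminus B}y_s^2+\sum_{s\in B}(y_s+z)^2-qz^2+\sum_{j\in Z}y_j^2\ \ge\ \frac{(1+(q-1)z)^2}{a}-qz^2+\frac{z^2}b.\tag{2}$$
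In each of the following cases this contradicts (1).

* If $q\ge2$, then $D(y)\ge\frac1{k-1}+z\big(\frac{2(q-1)}{k-1}-qz\big)\ge\frac1{k-1}$.
* If $q=1$ and $a\le k-2$, then $D(y)\ge\frac1{k-2}-\frac1{(k-1)^2}>\frac1{k-1}$.
* If $q=0$ and $a\le k-3$, then $D(y)\ge\frac{(k-2)^2}{(k-1)^2(k-3)}>\frac1{k-1}$.

Thus $(q,a)$ is $(1,k-1)$ or $(0,k-2)$, and $G$ is $T_{a,b}$ with inner clique $S$. Now (1) and (2) give
$$1-p\ge g_{a,b}(z)\ge g_{a,b}(1-p).$$
Hence $1-z_{a,b}\ge p>c(F)$, so $F$ is $(a,b)$-attachable. ∎

Next we attach a vertex to a random coloring of other vertices.

**Lemma 12.** *For every $p>c(F)$ there is $n_1$ such that the following holds in every coloring model with edge probabilities at least $p$. For every vertex $v$ and every set $X$ of $n_1$ other vertices, some coloring of $X\cup\{v\}$ contains a copy of $F$ through $v$.*

*Proof.* Fix $c(F)<p''<p'<p$. Color $X$ randomly, and let $N(v,c)$ be the neighborhood in $X$ that $v$ gets from color $c$. By Lemma 6, for large $n_1$ some outcome has at least $p'\binom{n_1}2$ edges and satisfies $\mathbb E_c|N(v,c)|\ge p'n_1$. Fix this outcome, and give $v$ a color $c$ for which $S=N(v,c)$ has size at least $p'n_1$.

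Let $q$ be a large constant, independent of $n_1$. By Chebyshev's inequality, at least half of the ordered $q$-tuples of distinct vertices of $X$ span at least $p''q^2/2$ edges and have at least $p''q$ entries in $S$. The *pattern* of a tuple records which entries are adjacent and which lie in $S$. There are boundedly many patterns. By Lemma 7, there are disjoint $t$-sets $U_1,\dots,U_q$ such that all tuples in their product have the same pattern, and this pattern satisfies both bounds.

Apply Lemma 11 to this pattern, with the uniform weighting and $p''$. The resulting homomorphism lifts to an embedding of $F-u$ into $U_1\cup\dots\cup U_q$ with the neighbors of $u$ in $S$. Adding $v$ completes the copy. ∎

*Proof of Theorem 3.* The lower bound is Lemma 10. Let $p>c(F)$, and consider a model on $n=rt$ vertices with edge probabilities at least $p$. Call a $t$-set *good* if some coloring of it contains $F$. By Lemma 12, every set of $n_1+1$ vertices contains a good set. So for large $r$, Ramsey's theorem for hypergraphs gives a set $A$ of $n_1(t+1)$ vertices all of whose $t$-subsets are good.

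Greedily remove good sets from $[n]\setminus A$ until at most $n_1$ vertices remain. Cover these one at a time by Lemma 12, each time using $t-1$ new vertices of $A$. The rest of $A$ has size divisible by $t$, so it splits into good sets. We have partitioned $[n]$ into good sets, and we color each of them separately. ∎

## 4 Connecting Cliques

Fix $k\ge2$ and a graph $G$. A *block* is a $(k+1)$-clique. Two blocks are in the same *class* if they are joined by a sequence of blocks in which consecutive ones share at least $k-1$ vertices. A weighting $x$ is *heavy* if $D(x)<1/k$. It is *balanced* if $\nu_x(v)<1/k$ for all $v\in\operatorname{supp}x$.

**Proposition 13.** *For every non-empty convex set of heavy weightings there is a class $\mathcal C$ such that the following holds for all $x,x'$ in the set.*

1. *If $x(S)>1-1/k$, then some block of $\mathcal C$ lies in $\operatorname{supp}x$ and has at least $k-1$ vertices in $S$.*
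2. *If $x$ and $x'$ have disjoint supports, then some block of $\mathcal C$ lies in the union of the supports and meets both.*

We begin with a standard fact about graphs of large minimum degree.

**Lemma 14.** *The support of a balanced weighting contains a block, and all its blocks are in one class.*

*Proof.* We work inside the support. Any $k$ vertices have a common neighbor, so every clique with at most $k$ vertices extends to a block. It therefore suffices to join any two $k$-cliques by a sequence of $k$-cliques in which consecutive ones share $k-1$ vertices.

We prove this by induction on $k$, the case $k=1$ being trivial. The weighting restricted to the neighborhood of a vertex $v$, and normalized, has non-degrees below $1/(k-1)$. So all $k$-cliques through $v$ are joined. Every edge lies in a $k$-clique, and the graph is connected. Hence all $k$-cliques are joined. ∎

**Lemma 15.** *If balanced weightings $y$ and $y'$ are joined by a continuous path of heavy weightings, then the blocks in their supports are in the same class.*

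*Proof.* By compactness there is $\sigma>0$ with $D\le1/k-2\sigma$ along the path. For a vector $w$ of non-negative integers let
$$g(w)=(1/k-\sigma)|w|^2-D(w).$$
Call $w$ *rich* if $g(w)>4/\sigma^2$. This implies $|w|>2/\sigma$.

By induction on $|w|$, we assign to every rich $w$ a class $\mathcal C(w)$ that has a block in $\operatorname{supp}w$, such that
$$\mathcal C(w)=\mathcal C(w-e_u)\quad\text{whenever both vectors are rich.}\tag{3}$$
If $w/|w|$ is balanced, take the class given by Lemma 14. Then (3) holds because $\mathcal C(w-e_u)$ has a block in $\operatorname{supp}w$.

Otherwise fix $v\in\operatorname{supp}w$ with $\nu_w(v)\ge|w|/k$. Let $w'$ be $w$, or $w-e_u$ for some $u\in\operatorname{supp}w$ other than $v$. Then
$$g(w'-e_v)-g(w')=2\nu_{w'}(v)-1-(1/k-\sigma)(2|w'|-1)\ge2\sigma|w|-3>0.$$
So $w-e_v$ is rich, and we set $\mathcal C(w)=\mathcal C(w-e_v)$. If $u\ne v$ and $w-e_u$ is rich, then so is $w-e_u-e_v$. By induction,
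$$\mathcal C(w-e_u)=\mathcal C(w-e_u-e_v)=\mathcal C(w-e_v),$$
which proves (3).

Now scale the path by a large integer $T$ and round. This joins $\lfloor Ty\rfloor$ to $\lfloor Ty'\rfloor$ by steps $\pm e_u$, through non-negative integer vectors within $\ell_\infty$-distance $2$ of the scaled path. They all satisfy $g\ge\sigma T^2-O(T)$, so they are rich. After normalization, the two end vectors are balanced and have the same supports as $y$ and $y'$. The lemma follows from (3). ∎

**Lemma 16.** *Let $x$ be heavy and $x(S)>1-1/k$. Then $x$ is joined, by a path of heavy weightings supported in $\operatorname{supp}x$, to a weighting $y$ with the following properties. We have $y(S)\ge x(S)$. The non-degree $\nu_y$ has one value $\nu_1$ on $S\cap\operatorname{supp}y$, and one value $\nu_2\le\nu_1$ on the rest of the support.*

*Proof.* Consider the compact set of weightings $y$ supported in $\operatorname{supp}x$ with $y(S)\ge x(S)$ and $D(y)\le D(x)$. Let $y$ minimize $D$ on the connected component of $x$ in this set. The heavy weightings supported in $\operatorname{supp}x$ form a relatively open subset of a simplex, so the required path exists.

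We may move a little weight within $S$, within its complement, or into $S$. None of these moves can decrease $D$, which gives the claims on non-degrees. ∎

*Proof of Proposition 13.* For $S=V(G)$, Lemma 16 joins any heavy $x$ to a balanced weighting supported in $\operatorname{supp}x$. Let $\mathcal C(x)$ be the class of the blocks in the support of that weighting. By Lemma 15, $\mathcal C(x)$ is well defined and constant along paths of heavy weightings. So it is one class $\mathcal C$ on our convex set.

For part 2, join $x$ and $x'$ to balanced weightings inside their supports. Apply Lemma 15 in the subgraph induced by the union of the supports. We get a sequence of blocks of $\mathcal C$ in this union, leading from one support to the other. Consecutive blocks intersect, so one of them meets both supports.

For part 1, take $y$ from Lemma 16. Its support contains a block of $\mathcal C(y)=\mathcal C$, so we may assume that the support is not contained in $S$. Let $s=y(S)>1-1/k$. We have $0\le\nu_2\le\nu_1$ and $s\nu_1+(1-s)\nu_2=D(y)<1/k$. Hence, for some $\theta<1$, the point $(\nu_1,\nu_2)$ lies in the triangle with corners $(0,0)$, $(\theta/k,\theta/k)$ and $(\theta/(ks),0)$. Checking these corners, and using $s^2>(k-2)/k$, gives
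$$(k-2)\nu_1+\nu_2<s,\qquad (k-1)\nu_1+\nu_2<1.\tag{4}$$

Choose a block $Q$ of $\mathcal C$ in $\operatorname{supp}y$ with as many vertices in $S$ as possible. Suppose that at least three of its vertices lie outside $S$, and delete two of them. By the first inequality in (4), the remaining $k-1$ vertices have a common neighbor in $S\cap\operatorname{supp}y$. By the second, the resulting $k$-clique extends to a block in $\operatorname{supp}y$. This block is in $\mathcal C$ and has more vertices in $S$ than $Q$, a contradiction. ∎

A *frame* of a class is an ordered $k$-tuple of distinct vertices from one of its blocks.

**Observation 17.** *Any two frames of a class are joined by a sequence of its frames in which consecutive ones differ in one coordinate.*

Indeed, within one block we reach every frame by repeatedly exchanging a coordinate with the unused vertex. Two blocks that share $k-1$ vertices have frames that agree in these $k-1$ coordinates.

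## 5 Graphs of Small Bandwidth

### 5.1 Lower Bound

**Lemma 18.** *For $n\ge2k$ we have $\rho(C_n^{k-1})\ge1-1/k$.*

*Proof.* Fix two vertices $o$ and $o'$. Every other vertex picks uniformly among red, blue and $k-2$ shades of gray. Two such vertices are adjacent unless they have the same shade of gray, or one is red and the other blue. Join $o$ to all red and gray vertices, $o'$ to all blue and gray vertices, and $o$ to $o'$. Every edge has probability at least $1-1/k$.

Suppose that an outcome contains $C_n^{k-1}$. Any $k$ consecutive vertices form a clique, so at least two of them are not gray. Hence the vertices that are not gray form a cycle, in their cyclic order, and this cycle contains $o$ and $o'$. But $oo'$ is the only edge between $\{o\}\cup\text{red}$ and $\{o'\}\cup\text{blue}$, a contradiction. ∎

### 5.2 Upper Bound

Consider a model with edge probabilities at least $p=1-1/k+\gamma$, and let $d=\gamma/4$. Choose $\eta$, $1/m$ and $\varepsilon$ in this order, each sufficiently small in terms of $k,\Delta,d$ and the earlier ones. Let $M_0$ be given by Lemma 8 for $\varepsilon$ and $m^2$ relations, and put $K=(M_0m)^{k+3}$. Then choose $\xi$, $\beta$ and $1/n$ sufficiently small, again in this order. From now on we call the vertices of $H$ *positions*.

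#### 5.2.1 Random Colorings

We take $m$ independent random colorings $c_1,\dots,c_m$ of the model.

**Lemma 19.** *The colorings can be fixed so that the following holds for all $X,Y\subseteq[n]$ of size at least $\eta n$.*

1. *At least $(p-d)m^2|X||Y|$ quadruples $(u,a,v,a')\in X\times[m]\times Y\times[m]$ satisfy $c_a(u)\sim c_{a'}(v)$.*
2. *Every vertex $v$ has a color $c\in\Omega_v$ with $c\sim c_a(u)$ for at least $(p-d)m|X|$ pairs $(u,a)\in X\times[m]$.*

*Proof.* The count in part 1 has mean at least $pm^2(|X||Y|-n)$. Each of the $mn$ colors changes it by at most $2mn$. By Lemma 6, the failure probability is at most $\exp(-d^2\eta^4mn/32)$.

For part 2, average the count over $c\sim\mu_v$. This average is a sum of at most $m|X|$ independent variables in $[0,1]$, with mean at least $pm(|X|-1)$. It is too small with probability at most $\exp(-d^2\eta mn/8)$.

For large $m$ both bounds are below $8^{-n}$. A union bound over $X$, $Y$ and $v$ finishes the proof. ∎

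Apply Lemma 8 to the relations $E_{aa'}=\{(u,v):c_a(u)\sim c_{a'}(v)\}$, and let $N=|V_1|$. Define a graph $R$ whose *nodes* are the pairs $(i,a)\in[M]\times[m]$. Join $(i,a)$ to $(j,a')$ if $i\ne j$ and $(V_i,V_j)$ is $\varepsilon$-regular for $E_{aa'}$ with density at least $d$.

We call $i$ the *index* of $(i,a)$. The *shadow* of a block of $R$ is the set of its $k+1$ distinct indices. A set $I\subseteq[M]$ is *large* if $|I|\ge2\eta M$. A node $(i,a)$ is *friendly* to a color $c$ if $c\sim c_a(u)$ for at least $dN$ vertices $u\in V_i$.

**Lemma 20.** *There is a class $\mathcal C$ of $R$ with the following properties.*

1. *Every large set contains the shadow of a block of $\mathcal C$.*
2. *For disjoint large sets $I$ and $J$, some block of $\mathcal C$ has a shadow in $I\cup J$ that meets both.*
3. *For every vertex $v$ and large set $I$, there are a color $c\in\Omega_v$ and a block of $\mathcal C$ with shadow in $I$ that has at least $k-1$ nodes friendly to $c$.*

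*Proof.* Let $x_I$ be the uniform weighting of $I\times[m]$. For large $I$ and $J$, Lemma 19 gives
$$D(x_I,x_J)\le1-p+2d+\frac{\varepsilon M^2+M}{|I||J|}\le 1-p+3d<\frac1k.$$
Here the fraction accounts for irregular pairs and for equal indices. By bilinearity, all convex combinations of the $x_I$ with $I$ large are heavy. Take $\mathcal C$ from Proposition 13, which gives parts 1 and 2.

For part 3, apply part 2 of Lemma 19 to $\bigcup_{i\in I}V_i$. The set $S$ of nodes friendly to the resulting color has $x_I(S)\ge p-2d>1-1/k$, so Proposition 13 applies. ∎

#### 5.2.2 Tiles and Leftover Vertices

By part 1 of Lemma 20, there are blocks of $\mathcal C$ whose shadows partition a set $I_0$ of more than $(1-2\eta)M$ indices. Consider the hypergraph on $I_0$ formed by all shadows of blocks of $\mathcal C$ that lie in $I_0$. By part 2, its components cannot be grouped into two large sets. Hence one component is large, and the others together are not. So this component $I_1$ has at least $(1-4\eta)M$ indices. It is partitioned by the shadows of some of the chosen blocks, which we call *tiles*.

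For $i\in I_1$ let $(i,a_i)$ be its node in a tile. Let $V_i'$ consist of those $u\in V_i$ for which, for every other node $(j,a_j)$ of the tile, we have $c_{a_i}(u)\sim c_{a_j}(v)$ for at least $(d-\varepsilon)N$ vertices $v\in V_j$. Then $|V_i'|\ge(1-k\varepsilon)N$. The set $L$ of *leftover* vertices, those outside $\bigcup_{i\in I_1}V_i'$, has size at most $5\eta n$.

A *type* is a triple $(Q,y,z)$, where $Q$ is a block of $\mathcal C$ with shadow in $I_1$, and $y,z$ are distinct nodes of $Q$. There are at most $K$ types and at most $K$ frames.

We give each $v\in L$ a color $c(v)$ and a type $(Q,y,z)$ such that all nodes of $Q\setminus\{y,z\}$ are friendly to $c(v)$. We do so one vertex at a time, using part 3 of Lemma 20 and avoiding every index that has already been used $12(k+1)\eta N$ times. At most $M/2$ indices are ever avoided, so a large subset of $I_1$ is always available. In the end every index lies in the shadows of at most $20k\eta N$ leftover vertices. Let $L_\tau$ be the set of leftover vertices of type $\tau$.

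#### 5.2.3 Mapping the Positions to Nodes

Let $\ell=\lfloor\beta n\rfloor$. Cut the positions into consecutive intervals, alternately *gaps* and *stretches*, beginning with a gap. Gaps have length $K\ell$. First come the *special* stretches, one for each type $\tau$, of length
$$2k(\Delta^2+1)\big(|L_\tau|+\lceil\xi n\rceil\big).$$
They fit because $\eta$ and $\xi$ are small. All later stretches are *ordinary* and have length $\lceil\xi^3n\rceil$. The last interval is cut short if necessary. For small $\beta$ the gaps contain at most $\xi^3n$ positions in total. No edge of $H$ joins two different stretches.

Any assignment of frames of $\mathcal C$ to the stretches yields a homomorphism $\varphi:H\to R$, as follows. Split each gap between two stretches into $K$ pieces of length $\ell$. Give these pieces, in order, the frames of a sequence from Observation 17 joining the frames of the two stretches, with repetitions if necessary. A gap at either end receives the frame of its neighboring stretch.

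A position $x$ with $h(x)\ne0$ and frame $f$ is mapped to $f_{h(x)}$. Positions with label $0$ and their neighbors lie in the first gap. We map the former to a node that completes the frame of this gap to a block. Adjacent positions have different labels, and their frames differ in at most one coordinate. So $\varphi$ is a homomorphism. It remains to choose the frames.

**Special stretches.** Consider the stretch of type $\tau=(Q,y,z)$. At least half of its positions are more than $2\ell$ away from both ends. Among them we greedily find $|L_\tau|+\lceil\xi n\rceil$ positions with the same label and pairwise distance at least $3$ in $H$. Assign $|L_\tau|$ of them as *holes*, one to each $v\in L_\tau$, and call the others *switches*.

As the frame we take $Q\setminus\{z\}$, ordered so that holes and switches are mapped to $y$. Their neighbors are then mapped into $Q\setminus\{y,z\}$, and are not adjacent to any gap. Each index receives at most
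$$2k(\Delta^2+1)\big(20k\eta N+K\lceil\xi n\rceil\big)\le\sqrt\eta N$$
positions from special stretches.

**Ordinary stretches.** For $i\in I_1$, let $r_i$ be $|V_i'|$ minus the number of positions in special stretches that are mapped to index $i$ and are not holes. Then $(1-2\sqrt\eta)N\le r_i\le N$. The sum $r=\sum_ir_i$ is the total length of the ordinary stretches and the gaps.

For each ordinary stretch, independently pick a tile with probability proportional to the sum of its values $r_i$. Let $t_i$ be the share of $r_i$ in this sum, and note that $t_i\le1/k$. Omit one node of the tile, choosing the node of index $i$ with probability $1-kt_i$. Order the other $k$ nodes uniformly at random to obtain the frame.

Every position in an ordinary stretch is now mapped to index $i$ with probability $r_i/r$. The number $n_i$ of these positions mapped to index $i$ has mean within $\xi^3n$ of $r_i$, and variance at most $2\xi^3n^2$. By Chebyshev's inequality and a union bound, we can fix the frames so that
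$$\sum_{i\in I_1}|n_i-r_i|\le\xi n/2.\tag{5}$$

#### 5.2.4 The Embedding

Apart from filled holes, a position $x$ with $\varphi(x)=(i,a)$ will be placed on a vertex $u\in V_i$, which then gets the color $c_a(u)$. Its *candidate set* $C_x$ is initially $V_i$ if $x$ lies in a gap, and $V_i'$ otherwise. Whenever a neighbor of $x$ is placed, we keep only those $u\in C_x$ for which $c_a(u)$ is related to the color of that neighbor.

We maintain $|C_x|\ge(d/2)^jN/2$ for every unplaced position $x$ with $j$ placed neighbors. To place $x$ *greedily* means to put it on an unused vertex of $C_x$ while preserving this invariant. By regularity, at most $\Delta\varepsilon N$ vertices of $C_x$ would violate the invariant. So greedy placement is possible as long as at most $2\sqrt\eta N$ vertices of $C_x$ are used. This will always be the case.

*Proof of Theorem 4.* We embed $H$ in five steps.

**Step 1: gaps.** Place all positions in gaps greedily. This uses at most $\xi^3n$ vertices, some of which may be leftover.

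**Step 2: holes.** Put every leftover vertex $v$ that is still unused into its hole, with color $c(v)$. Each neighbor of this hole has no other placed neighbor, and is mapped to a node friendly to $c(v)$. Its candidate set therefore keeps at least $(d-k\varepsilon)N$ vertices, and the invariant holds. Unfilled holes are from now on treated like any other position.

**Step 3: balancing.** For $i\in I_1$, the *supply* is the number of unused vertices in $V_i'$. The *demand* is the number of unplaced positions mapped to index $i$. These account for all unused vertices and all unplaced positions, so total supply equals total demand.

Supply minus demand equals $r_i-n_i$, apart from corrections due to Step 1. Each gap position causes one unit of correction, by using a vertex of some $V_i'$ or by leaving a hole unfilled. By (5), the absolute differences between supply and demand sum to at most $\xi n$.

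A switch of type $(Q,y,z)$ can be remapped from $y$ to $z$. Indeed, its neighbors are unplaced and are mapped into $Q\setminus\{y,z\}$. This moves one unit of demand from the index of $y$ to that of $z$, and the new candidate set of the switch is a whole set $V_j'$.

Since $I_1$ is connected by shadows, we can move a unit of demand between any two indices of $I_1$ using at most one switch of each type. There are $\lceil\xi n\rceil$ switches of each type. So we can make supply equal to demand for every index.

**Step 4: special stretches.** Place their remaining positions greedily. Up to the end of this step, each $V_i'$ loses at most $\xi^3n+\sqrt\eta N+K\lceil\xi n\rceil\le2\sqrt\eta N$ vertices.

**Step 5: ordinary stretches.** Let $U_i$ be the unused part of $V_i'$. By Step 3 we have $|U_i|=n_i$, and also $|V_i\setminus U_i|\le3\sqrt\eta N$. Give every $u\in U_i$ the color $c_{a_i}(u)$. By regularity and the definition of $V_i'$, the $k+1$ sets $U_i$ of a tile form pairwise $(2\varepsilon,d/2)$-super-regular pairs.

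The ordinary stretches assigned to this tile induce a $(k+1)$-partite graph whose parts have exactly the sizes $|U_i|$. At most $\Delta\xi^3n$ of its positions have a placed neighbor. Each of these has at least $(d/2)^\Delta N/4$ unused candidates. The constants that Lemma 9 provides for these parameters depend only on $k$, $\Delta$ and $d$, so the lemma applies and embeds this graph.

Doing this for every tile gives a choice of colors whose outcome contains $H$. ∎

*Proof of Corollary 5.* The lower bound is Lemma 18. For the upper bound, write $n=qk+s$ with $0\le s<k$. Going around the cycle from a vertex $v_0$, use $s$ runs of labels $0,1,\dots,k$, followed by $q-s$ runs of labels $1,\dots,k$. For large $n$ this is a labeling of $C_n^{k-1}$.

Order the vertices by their distance from $v_0$ along the cycle. Every edge then has length at most $2k$, and label $0$ occurs only among the first $2k^2$ positions. So Theorem 4 applies for every $\gamma>0$. ∎
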